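\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathsf G}
\newcommand{\X}{\mathsf X}
\newcommand{\Ed}{\mathsf{Ed}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\one}{\mathbf 1}

\title[Diamonds and mills]{Diamonds and mills\\ in vectorial crystallization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Luca, Ninno and Ponsiglione introduced a system of $N$ oriented hard discs whose energy is minus the number of bonds. Two tangent discs are bonded if the segment joining their centers, suitably directed, makes an angle at most $\arccos\gamma$ with both orientations. They proved that the diamond formation is a ground state for $\gamma=\frac{\sqrt3}{2}$.

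We compute the minimal energy exactly for every $N$ and every $\gamma\in(\frac12,\frac{\sqrt3}2]$, which covers all the values of $\gamma$ for which it was unknown. The diamond formation stays optimal for $\gamma>\frac1{\sqrt2}$, and this threshold is sharp. For $\frac12<\gamma\le\frac1{\sqrt2}$ it is beaten, for $N=43$ and for all $N\ge82$, by a \emph{mill}: three diamonds circling a hexagonal hole. In this range the better of the two formations is always a ground state, and all large ground states are close to a regular hexagon.

\vskip5pt\noindent
\textsc{Keywords:} Crystallization; Collective behavior; Milling; Contact graphs.

\vskip5pt\noindent
\textsc{AMS subject classifications:} 82D25, 52C15, 05C10, 70C20.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A school of fish may travel as an aligned group, or it may turn around an empty core. The second behavior is called \emph{milling}, and both appear in dynamical models of animal groups \cite{Cou}. Here we show that both also appear as exact ground states of a static model with a single parameter.

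The model is due to De Luca, Ninno and Ponsiglione \cite{DNP}. It adds an orientation to each of the sticky discs of Heitmann and Radin \cite{HR}, and it counts a contact only if its direction lies in the visual cones of both discs. The cones have half-opening $\arccos\gamma$. For $\gamma\le\frac12$ the minimal energy is the sticky disc value $-\lfloor 3N-\sqrt{12N-3}\rfloor$ of \cite{Ha,HR}, and for $\gamma>\frac{\sqrt3}2$ the ground states consist of rows or rings \cite[Subsection 2.3]{DNP}. The main theorem of that paper \cite[Theorem 3.7]{DNP} concerns $\gamma=\frac{\sqrt3}2$: a rhombic patch of aligned particles, the \emph{diamond formation}, is optimal, with energy $-2N+\lceil2\sqrt N\rceil$. For $\frac12<\gamma<\frac{\sqrt3}2$ the minimal energy is determined there only up to an error of order $\sqrt N$.

We solve the problem on this whole interval (Theorem \ref{main}). Diamonds remain optimal for every $N$ as long as $\gamma>\frac1{\sqrt2}$. Once the opening of the cone reaches a right angle, two diamonds with different orientations can be joined by a row of squares, and three of them can be closed up into a mill. For large $N$ the minimal energy then drops to
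$$
-2N+\Big\lceil\tfrac12\big(3+\sqrt{12N+9}\big)\Big\rceil ,
$$
so that the surface term jumps from $2\sqrt N$ to $\sqrt{3N}$. Every ground state then fills a regular hexagon up to $O(N^{3/4})$ particles, and contains the three orientations of the rhombic cell in asymptotically equal proportions (Theorem \ref{shape}). We do not classify the ground states for fixed $N$.

The bond count $\lfloor2N-2\sqrt N\rfloor$ is familiar from crystallization in the square lattice, where it is enforced by three-body potentials \cite{MPS,FK}. Closer to our problem is Swanepoel's conjecture \cite{Sw} that it bounds the number of contacts in a packing of $N$ equal discs with no three mutually tangent. After a partial result of Eppstein \cite{Ep}, the conjecture was recently proved by Stewart \cite{St}. That theorem does not apply here. Our bond graphs have no triangles, but they omit some of the contacts, and the underlying packings may be full of mutually tangent triples. In fact, mills violate its conclusion.

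Our proof does owe much to \cite{St}. We count crossings between chains of rhombuses, a classical device (see \cite{KS}, and \cite{GPST} for a related extremal problem). From \cite{St} we take the distinction between ordinary and terminal chains, the bounds on the normals of a face, their use in counting crossings, and the idea of collapsing chains before applying the isoperimetric inequality. We prove the versions we need, because angles of exactly $\frac\pi3$ are excluded in \cite{St} and are essential here. The new ingredients are the mill, an estimate for three mutually crossing chains, and the analysis of the defects that the visual cone allows.

Section \ref{sec:prel} contains the estimates on chains. In Section \ref{sec:model} we state the main theorem and construct the two formations. The lower bounds are proved in Sections \ref{sec:rhomb} and \ref{sec:hex}, with three geometric lemmas postponed to Appendix \ref{sec:app}.

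\section{Preliminaries on planar graphs and their tracks}\label{sec:prel}

A \emph{hard graph} is a $2$-connected graph $\G=(\X,\Ed)$ whose vertices are finitely many points of $\R^2$ at mutual distance at least $1$, and whose edges have length $1$. A pair at distance $1$ need not be an edge. Two unit segments with endpoints in $\X$ can meet only at a common endpoint, so $\G$ is planar.

By a \emph{face} we mean a bounded face, unless we say otherwise. A face $f$ is a simple polygon with $\Per(f)$ unit sides, and its \emph{normals} are the outer unit normals to these sides, counted with multiplicity. We write $O(\G)$ for the union of the closed faces.

A face with four sides is a rhombus with angles in $[\frac\pi3,\frac{2\pi}3]$. The other faces are called \emph{defects}. For a defect $f$ we set
$$
\delta(f):=|\Per(f)-4|,\qquad \kappa(f):=\tfrac12\big(\Per(f)+\delta(f)\big)\le3\delta(f).
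$$
Thus $\kappa(f)=2$ for a triangle, and $\kappa(f)=\Per(f)-2$ otherwise. Let $b$ be the number of edges on $\partial O(\G)$, let $q$ be the number of non-triangular faces, and set
$$
D:=\sum_{f\text{ defect}}\delta(f),\qquad m:=\tfrac12(b+D)\in\N .
$$
If there are no triangular faces, Euler's formula and the identity $2\sharp\Ed=4q+D+b$ give
\begin{equation}\label{euler}
q=\sharp\Ed-\sharp\X+1,\qquad m=2\sharp\X-\sharp\Ed-2 .
\end{equation}

\subsection{Tracks}

A \emph{track} is a maximal chain of edges in which consecutive edges are opposite sides of a rhombic face. It is \emph{trivial} if it consists of one edge. Its edges have a common \emph{slope} in $\R/\pi\Z$. Its \emph{spine} is the polygonal line through their midpoints, and its \emph{steps} are the vectors joining consecutive midpoints.

When a track is followed in one direction, all its steps make an angle at most $\frac\pi6$ with one unit vector orthogonal to its edges, which we call the \emph{heading}. So the spine is simple, and the track has two ends, each on a defect or on the unbounded face. A track issuing from a defect has the corresponding normal as its heading.

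Each rhombic face lies on two tracks, which are said to \emph{cross} there. Their slopes are at distance at least $\frac\pi3$. In particular, three pairwise crossing tracks have slopes exactly $\frac\pi3$ apart.

\begin{lemma}\label{once}
Two tracks cross at most once. Among any $t$ tracks there are at most $t^2/3$ crossings.
\end{lemma}

\begin{proof}
Suppose that $u$ and $w$ cross at rhombuses with centers $P\neq Q$, and follow both from $P$ to $Q$. The vector $Q-P$ is within $\frac\pi6$ of both headings, hence exactly $\frac\pi6$ from each. Therefore it is parallel to all the steps of $u$ of which it is a positive combination. The first of these is parallel to the edges of $w$, hence orthogonal to the heading of $w$, a contradiction. For the second claim, divide $\R/\pi\Z$ into three half-open arcs of length $\frac\pi3$. Tracks with slopes in the same arc do not cross.
\end{proof}

A track is \emph{ordinary} if both its ends are on the unbounded face, and \emph{terminal} otherwise. The spine of an ordinary track divides $O(\G)$ into two sides. Let $t$ be the number of ordinary tracks, and $J$ the number of tracks with both ends on defects. Counting ends gives $b=2t+\sum_f\Per(f)-2J$, where the sum is over the defects. Hence
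\begin{equation}\label{K}
K:=m-t=\sum_f\kappa(f)-J\le3D .
\end{equation}

\begin{definition}
Let $U$ be a set of ordinary tracks. A track is \emph{active} if it is terminal or belongs to $U$. We set $m(U):=K+\sharp U$, and we let $q(U)$ be the number of non-triangular defects plus the number of crossings between active tracks. For $u\in U$, we let $\ell_U(u)$ be the number of active tracks crossing $u$.
\end{definition}

If $U$ consists of all ordinary tracks, then $m(U)=m$ and $q(U)=q$. In general, exactly $2m(U)-D$ boundary edges belong to active tracks, and
\begin{equation}\label{remove}
q(U)=q(U\setminus\{u\})+\ell_U(u)\qquad\text{for every }u\in U.
\end{equation}

\subsection{Estimates on the number of crossings}

\begin{lemma}\label{area}
For every set $U$ of ordinary tracks,
$$
q(U)+\frac D2\le\frac{(2m(U)-D)^2}{c_0},\qquad\text{where } c_0:=2\sqrt3\,\pi>10.88 .
$$
\end{lemma}

\begin{proof}
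Assign to each directed edge its own vector if its track is active, and $0$ otherwise. These vectors add up to zero around each face, so they are the increments of a map $\X\to\R^2$. This map translates the defects and the rhombuses lying on two active tracks, and it flattens the other rhombuses. The image of $\partial O(\G)$ is a closed polygonal curve of length $2m(U)-D$. Its signed area is the sum of the areas of the translated faces, which is at least $\frac{\sqrt3}2(q(U)+\frac D2)$ by Lemma \ref{polygon}(i). The isoperimetric inequality for closed curves gives the claim.
\end{proof}

\begin{lemma}\label{pair}
Let $U$ be a set of ordinary tracks.
\begin{itemize}
\item[(i)] An ordinary track crosses at most $2D$ terminal tracks.
\item[(ii)] If $u,w\in U$ cross and no track of $U$ crosses both, then $\ell_U(u)+\ell_U(w)\le m(U)+D$.
\item[(iii)] If $u,w\in U$ cross and no track at all crosses both, then $\ell_U(u)+\ell_U(w)\le m(U)$ under either of the following assumptions:
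\begin{itemize}
\item[(a)] no track crossing $u$ has the same slope as a track crossing $w$;
\item[(b)] every closed half circle contains at most $\kappa(f)$ normals of each defect $f$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be ordinary and let $f$ be a defect. Directed away from the side containing $f$, the edges of $u$ all equal one vector $a$. A track issuing from $f$ can cross $u$ only with the step $a$. Its heading then lies in the closed arc $W_u(f)$ of length $\frac\pi3$ centered at $a$. By Lemma \ref{polygon}(iv), this arc contains at most $2\delta(f)$ normals of $f$, which proves (i).

In (ii) and (iii) we have $\ell_U(u)+\ell_U(w)\le\sharp U+s$, where $s$ counts the crossings of terminal tracks with $u$ and with $w$. Suppose that we have functions $\psi_f\ge0$ on the unit circle, depending on $f$ only through $W_u(f)$ and $W_w(f)$, with the following two properties:
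\begin{itemize}
\item $\psi_f(n)+\psi_f(-n)\ge1$ for every $n$;
\item $\psi_f(n)\ge j$ if a track issuing from $f$ with heading $n$ crosses $j$ of the tracks $u,w$.
\end{itemize}
Then
\begin{equation}\label{psi}
s+J\le\sum_f\ \sum_{n\text{ normal of }f}\psi_f(n).
\end{equation}
Indeed, consider a track with both ends on defects which crosses $j$ of $u,w$. If $j\ge1$, it contributes at least $2j\ge j+1$ to the right-hand side. If $j=0$, its two ends carry the same function and opposite normals, so it contributes at least $1$. Any other terminal track contributes at least its number of crossings with $u$ and $w$.

Choose an angular coordinate in which $W_u(f)=[0,\frac\pi3]$ and $W_w(f)=[\alpha,\alpha+\frac\pi3]$, with $\alpha\in[\frac\pi3,\frac{2\pi}3]$. For (ii) take $\psi_f=\one_{[0,2\pi/3)}+\one_{[\alpha,\alpha+2\pi/3)}$. Then \eqref{psi}, \eqref{K} and Lemma \ref{polygon}(iv) give $s\le K+D$.

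Under (b), the choice $\psi_f=\one_{[0,\pi]}$ gives $s\le K$. Under (a), take $\psi_f=\one_{[0,\pi)}$ if some track crossing $u$ has its edges orthogonal to the direction $0$, and $\psi_f=\one_{(0,\pi]}$ otherwise. Lemma \ref{polygon}(iii) again gives $s\le K$.
\end{proof}

\begin{lemma}\label{triple}
If $u_1,u_2,u_3\in U$ cross pairwise, then $\sum_i\ell_U(u_i)\le2m(U)-\frac D2$.
\end{lemma}

\begin{proof}
Choose unit vectors $a_i$ parallel to the edges of $u_i$, with $a_1+a_2+a_3=0$. For a unit vector $e$ set
$$
\omega_i(e):=\frac{\det(a_i,e)}{\max_j|\det(a_j,e)|}.
$$
The denominator lies in $[\frac{\sqrt3}2,1]$. If three numbers have zero sum, their absolute values add up to twice the largest one. Hence $\sum_i\omega_i=0$ and $\sum_i|\omega_i|=2$.

Evaluate $\omega_i$ on the directed edges of active tracks, set it to $0$ on the other edges, and denote by $\omega_i(\partial f)$ its sum around a face. This sum vanishes for rhombuses. For a defect, note that $\frac2{\sqrt3}\det(a_i,e)-\omega_i(e)$ is zero or has the sign of $\det(a_i,e)$, and that its modulus is at most $\varepsilon:=\frac2{\sqrt3}-1$. The determinants add up to zero around $f$, and at most $\kappa(f)$ of them have a given sign, by Lemma \ref{polygon}(iii). Therefore $|\omega_i(\partial f)|\le\varepsilon\kappa(f)$, and
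$$
\sum_i|\omega_i(\partial f)|=2\max_i|\omega_i(\partial f)|\le6\varepsilon\,\delta(f)\le\delta(f).
$$
The strip of rhombuses of $u_i$ is bordered by two paths, and along each of them $\omega_i$ adds up to $\pm\ell_U(u_i)$. Summing $\omega_i(\partial f)$ over the faces on each side of the strip, we get
$$
2\ell_U(u_i)\le\sum_{e\subset\partial O(\G)}|\omega_i(e)|+\sum_f|\omega_i(\partial f)| .
$$
The sum of these three inequalities gives $2\sum_i\ell_U(u_i)\le2(2m(U)-D)+D$.
\end{proof}

A nonempty set $U$ contains three pairwise crossing tracks, or a crossing pair but no such triple, or no crossing pair. By Lemmas \ref{pair} and \ref{triple}, in every case
\begin{equation}\label{short}
\min_{u\in U}\ell_U(u)\le\max\Big\{\frac{2m(U)}3-\frac D6,\ \frac{m(U)+D}2,\ 2D\Big\}.
\end{equation}

\section{The variational model}\label{sec:model}

\subsection{Configurations and their minimal energy}

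Following \cite{DNP}, let $\AC_N$ be the set of pairs $(X,V)$ in which $X$ consists of $N$ points of $\R^2$ at mutual distance at least $1$, and $V$ assigns a unit vector $v(x)$ to each point $x$. Two points form a \emph{bond} if they can be named $x,y$ in such a way that
$$
|y-x|=1,\qquad\langle y-x,v(x)\rangle\ge\gamma,\qquad\langle y-x,v(y)\rangle\ge\gamma .
$$
We then direct the bond from $x$ to $y$. The energy $\E^\gamma(X,V)$ is minus the number of bonds, and its surface part is $\F^\gamma:=\E^\gamma+2N$.

\begin{theorem}\label{main}
For every $N\in\N$,
$$
\min_{\AC_N}\E^\gamma=
\begin{cases}
-2N+\lceil2\sqrt N\rceil&\text{if }\frac1{\sqrt2}<\gamma\le\frac{\sqrt3}2,\\[4pt]
-2N+\min\Big\{\lceil2\sqrt N\rceil,\ \Big\lceil\dfrac{3+\sqrt{12N+9}}2\Big\rceil\Big\}&\text{if }\frac12<\gamma\le\frac1{\sqrt2}.
\end{cases}
$$
\end{theorem}

Equivalently, let $F\ge2$ be an integer. The largest number of particles compatible with $\F^\gamma\le F$ is $\lfloor F^2/4\rfloor$ in the first range, and $\max\{\lfloor F^2/4\rfloor,\lfloor F^2/3\rfloor-F\}$ in the second.

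\begin{remark}
The second number in this maximum is the larger one exactly for $F\ge13$, and it is at least $\lfloor(F+1)^2/4\rfloor$ for $F\ge18$. So, for $\frac12<\gamma\le\frac1{\sqrt2}$, the diamond formation fails to be a ground state exactly when
$$
N\in\{43\}\cup[50,51]\cup[57,60]\cup[65,69]\cup[73,79]\cup[82,\infty).
$$
\end{remark}

\subsection{Diamond and mill formations}

We identify $\R^2$ with $\mathbb C$. Given $p,p'\in\N$, a \emph{diamond} consists of the points $h+ke^{i\pi/3}$, for integers $0\le h<p$ and $0\le k<p'$, all with orientation $e^{i\pi/6}$.

\begin{definition}
Let $\rho:=e^{2\pi i/3}$, and define $z_0$ by $(\rho-1)z_0=(1+i)\rho$. Given integers $p_j\ge2$, $j\in\Z/3\Z$, a \emph{mill} consists of the points
$$
x_j(h,k):=\rho^j(z_0+h+k\rho),\qquad h=0,\dots,p_{j-1}-2,\quad k=0,\dots,p_j-1 .
$$
The orientation of $x_j(h,k)$ is $\rho^je^{3\pi i/4}$ if $k=0$, and $\rho^je^{11\pi i/12}$ if $k\ge1$.
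\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\foreach \ang/\km/\hm in {0/3/3,120/3/2,240/4/2}{
\begin{scope}[rotate=\ang,shift={(0.7887,0.2113)}]
\foreach \kk in {0,...,\km}{\draw (120:\kk)--++(\hm,0);}
\foreach \hh in {0,...,\hm}{
\draw (\hh,-1)--(\hh,0)--++(120:\km);
\foreach \kk in {0,...,\km}{\fill (\hh,0)++(120:\kk) circle (.1);}}
\end{scope}}
\end{tikzpicture}
\caption{The mill with $(p_0,p_1,p_2)=(4,4,5)$, which turns counterclockwise. It has $43$ particles and $73$ bonds. The diamond formation with $43$ particles has $72$.}
\end{figure}

\begin{proposition}\label{upper}
Let $F,N\in\N$. Some configuration in $\AC_N$ satisfies $\F^\gamma\le F$ in each of the following cases:
\begin{itemize}
\item[(i)] $\gamma\le\frac{\sqrt3}2$ and $N\le F^2/4$;
\item[(ii)] $\gamma\le\frac1{\sqrt2}$ and $N\le F^2/3-F$.
\end{itemize}
\end{proposition}

\begin{proof}
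A diamond has $pp'$ particles and at least $2pp'-p-p'$ bonds. Taking $p+p'=F$ and $|p-p'|\le1$ proves (i) for $N=\lfloor F^2/4\rfloor$.

For $F<6$, case (ii) is contained in case (i). For $F\ge6$ consider a mill. Points with the same index $j$ lie in a unit triangular lattice. The function $\langle\,\cdot-z_0,i\rho\rangle$ is at most $0$ on the points with $j=0$, and at least $1$ on those with $j=1$. The same argument applies after a rotation to the other pairs of indices, so the mill is admissible. We have
\begin{gather*}
x_j(h,k+1)-x_j(h,k)=\rho^je^{2\pi i/3},\qquad x_j(h,k)-x_j(h+1,k)=\rho^je^{\pi i},\\
x_{j+1}(k-1,0)-x_j(0,k)=\rho^je^{7\pi i/6}\qquad(1\le k\le p_j-1).
\end{gather*}
Each of these vectors is within $\frac\pi4$ of the orientations at both of its ends, so all these pairs are bonds. The mill has $N=\sum_jp_j(p_{j-1}-1)$ particles, and the number of bonds just listed is
$$
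2N-\sum_j(p_j+p_{j-1}-1)+\sum_j(p_j-1)=2N-\sum_jp_j .
$$
Taking the $p_j$ as equal as possible, with sum $F$, proves (ii) for $N=\lfloor F^2/3\rfloor-F$.

In both formations, $h+k$ changes by one along each of the counted bonds, and each particle has at most two such bonds leading to a smaller value of $h+k$. Deleting particles in order of decreasing $h+k$ therefore loses at most two of these bonds per particle. This gives all smaller values of $N$.
\end{proof}

\subsection{Geometric properties of the bond graph}

From now on $\frac12<\gamma\le\frac{\sqrt3}2$, and $\theta:=2\arccos\gamma\in[\frac\pi3,\frac{2\pi}3)$. Note that $\gamma>\frac1{\sqrt2}$ if and only if $\theta<\frac\pi2$.

\begin{lemma}\label{cone}
The slopes of the bonds at any particle lie in an arc of $\R/\pi\Z$ of length $\theta$. The bond graph contains no triangle.
\end{lemma}

\begin{proof}
The vectors of all directed bonds entering or leaving $x$ are within $\frac\theta2$ of $v(x)$. A triangle would have a vertex with one entering and one leaving side, and their vectors would make an angle $\frac{2\pi}3>\theta$.
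\end{proof}

By a \emph{block} we mean a maximal $2$-connected subgraph of the bond graph, with at least three vertices. It is a hard graph without triangles. Set
$$
M(x):=\begin{cases}x^2/4&\text{if }\theta<\frac\pi2,\\ \max\{x^2/4,\ (x-1)^2/3-2\}&\text{if }\theta\ge\frac\pi2.\end{cases}
$$
Propositions \ref{rhombic}, \ref{many} and \ref{few} below show that every block satisfies $q\le M(m)$. Let us see how this gives the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Proposition \ref{upper}. Let $(X,V)\in\AC_N$, set $F:=\F^\gamma(X,V)$, and let $c$ be the number of connected components of the bond graph. Define $m_i\ge1$ and $q_i$ by \eqref{euler} for each of its blocks and bridges. A bridge has $m_i=1$ and $q_i=0$. Then
\begin{equation}\label{blocks}
F=2c+\sum_im_i,\qquad N=F-c+\sum_iq_i .
\end{equation}
Since $M(x)/x$ is nonnegative and nondecreasing for $x>0$, we get $N\le F-1+M(F-2)$. The right-hand side equals $F^2/4$ if $\theta<\frac\pi2$, and $\max\{F^2/4,\,F^2/3-F\}$ otherwise.
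\end{proof}

\section{Rhombic ground states for $\frac1{\sqrt2}<\gamma\le\frac{\sqrt3}2$}\label{sec:rhomb}

Let $\G$ be a block and let $\theta<\frac\pi2$. By Lemma \ref{cone}, the slopes at each vertex have real representatives, which we call \emph{lifts}, in an interval of length less than $\frac\pi2$.

If $e$ is a side of a rhombic face, then at either endpoint of $e$ the lift of the adjacent side minus that of $e$ lies in $\sigma[\frac\pi3,\frac\pi2)$, for a sign $\sigma$. Two rhombuses sharing $e$ give the same sign, since otherwise two lifts would differ by at least $\frac{2\pi}3$. Thus every nontrivial track $u$ has a \emph{sign} $\sigma(u)$ such that
\begin{equation}\label{sign}
\operatorname{slope}(w)\in\operatorname{slope}(u)+\sigma(u)\big[\tfrac\pi3,\tfrac\pi2\big)\qquad\text{whenever $w$ crosses $u$.}
\end{equation}
Crossing tracks have opposite signs. So, if $u$ crosses $w$, all tracks crossing $w$ have slopes at distance less than $\frac\pi6$ from that of $u$. In particular no track crosses both, and assumption (a) of Lemma \ref{pair} holds.

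\begin{proposition}\label{rhombic}
If $\theta<\frac\pi2$, every block satisfies $q\le m^2/4$.
\end{proposition}

\begin{proof}
Otherwise, let $U$ be minimal among the sets with $q(U)>m(U)^2/4$, and write $\mu:=m(U)$. By \eqref{remove},
\begin{equation}\label{half}
\ell_U(u)\ge\lfloor\mu^2/4\rfloor+1-\lfloor(\mu-1)^2/4\rfloor>\frac\mu2\qquad\text{for every }u\in U.
\end{equation}
By Lemma \ref{pair}(iii), no two tracks of $U$ cross. Moreover,
\begin{equation}\label{176}
\mu>\tfrac{17}6D ,
\end{equation}
because otherwise Lemma \ref{area} would give $q(U)\le(\frac{28}{17})^2\mu^2/c_0\le\mu^2/4$.

\medskip
{\it Step 1: $U$ is empty.} We claim that an ordinary track $u$ crosses at most $\delta(f)$ of the tracks issuing from a defect $f$. For pentagons this is Lemma \ref{pentagon}(iii).

Let $k:=\Per(f)\ge6$, and suppose that $j\ge k-3$ of these tracks cross $u$. By \eqref{sign}, their headings lie in one half of the arc $W_u(f)$ from the proof of Lemma \ref{pair}. Hence they are within $\frac\pi{12}$ of a unit vector $\xi$. The normals of $f$ add up to zero and $\cos\frac\pi{12}>0.96$, so $j=3$ and $k=6$. Each of the other three normals then has $\xi$-component less than $-0.88$, and so is within $\frac\pi6$ of $-\xi$. Consequently two consecutive normals make an angle at least $\frac{3\pi}4$. This puts two vertices of $f$ at distance less than $1$, and the claim follows.

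If $u\in U$, we obtain $\mu<2\ell_U(u)\le2D$, contradicting \eqref{176}.

\medskip
{\it Step 2: counting the terminal crossings.} Let $D_1$ be the number of pentagons, and set $D_2:=D-D_1$. A defect with at least six sides has $\kappa\le2\delta$ and $\Per\le3\delta$. By \eqref{K} we have $\mu=K\le3D_1+2D_2$, so \eqref{176} gives $D_1>5D_2$.

By Lemma \ref{pentagon}, at most $4D_1$ nontrivial tracks issue from pentagons, and each of them crosses at most $D_1-1$ of the others. There are at most $3D_2$ further nontrivial terminal tracks, and each crosses at most $D_1$ tracks of the first kind. Adding the number of defects, we find
$$
\begin{aligned}
q(\emptyset)&\le2D_1(D_1-1)+3D_1D_2+\binom{3D_2}2+D_1+D_2\\
&\le2D_1^2+3D_1D_2+\tfrac92D_2^2\le2D^2 .
\end{aligned}
$$
Since $(\frac{17}6)^2>8$, it follows from \eqref{176} that $q(\emptyset)<\mu^2/4$, a contradiction.
\end{proof}

\section{Hexagonal ground states for $\frac12<\gamma\le\frac1{\sqrt2}$}\label{sec:hex}

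The only defect of a mill is a hexagon, so that $D=2$. We first show that larger values of $D$ cannot do better, whatever the orientations are. We then use the visual cone to treat $D\le2$.

\subsection{Blocks with $D\ge3$}

\begin{proposition}\label{many}
Every hard graph with $D\ge3$ satisfies $q\le(m-1)^2/3-2$.
\end{proposition}

\begin{proof}
Otherwise, let $U$ be minimal among the sets with $q(U)>(m(U)-1)^2/3-2$, and write $\mu:=m(U)$. By \eqref{remove}, every $u\in U$ satisfies
$$
\ell_U(u)\ge\Big\lfloor\frac{(\mu-1)^2}3\Big\rfloor-\Big\lfloor\frac{(\mu-2)^2}3\Big\rfloor+1=\Big\lfloor\frac{2(\mu-1)}3\Big\rfloor+1\ge\frac{2\mu-1}3 .
$$
Since $D\ge3$, this exceeds the first term in the maximum in \eqref{short}. If $U\ne\emptyset$, comparison with the other two terms gives $\mu\le3D+2$. If $U=\emptyset$, the same bound follows from \eqref{K}.

Thus $D\ge\max\{3,\frac{\mu-2}3\}$. Using the first bound for $\mu\le11$ and the second for $\mu\ge11$, we get $0\le2\mu-D\le1.9\,(\mu-1)$. As $1.9^2<c_0/3$, Lemma \ref{area} yields
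$$
q(U)\le\frac{(\mu-1)^2}3-\frac32 .
$$
The fractional part of $(\mu-1)^2/3$ is $0$ or $\frac13$, and $q(U)$ is an integer. Hence $q(U)\le(\mu-1)^2/3-2$, a contradiction.
\end{proof}

\subsection{Blocks with $D\le2$}\label{sub:few}

A block $\G$ with $D\le2$ has as defects either one hexagon or at most two pentagons. Suppose that some open half circle contains only one normal of a defect $f$. By Lemma \ref{polygon}(ii), three consecutive sides of $f$ are sides of a rhombus which shares two angles with $f$. A rhombus with unit sides contains no vertex of $\G$ other than its own, and no edge crosses its fourth side. So we can cut it off $f$ by adding this side as a \emph{virtual edge}.

Let $\G'$ be the hard graph obtained by doing this once for each such defect. Cutting a pentagon produces a rhombus and a triangle, and leaves $q$, $m$ and $D$ unchanged. Cutting a hexagon produces two rhombuses, increases $q$ by $1$, decreases $m$ by $1$, and makes $D=0$. The graph $\G'$ has at most two virtual edges, and it satisfies assumption (b) of Lemma \ref{pair}.

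\begin{proposition}\label{few}
If $\theta<\frac{2\pi}3$, every block with $D\le2$ satisfies $q\le\max\{m^2/4,\,(m-1)^2/3-2\}$.
\end{proposition}

\begin{proof}
It suffices to prove the inequality for $\G'$, to which all the notation now refers.

\medskip
{\it Case 1: no three tracks cross pairwise.} Suppose that $q>m^2/4$. Take a minimal $U$ with $q(U)>m(U)^2/4$, and write $\mu:=m(U)$. By \eqref{half} and Lemma \ref{pair}(iii), no two tracks of $U$ cross. If $U\neq\emptyset$, Lemma \ref{pair}(i) gives $\mu<4D$. If $U=\emptyset$, then $D\ge1$ and $\mu\le3D$. In both cases $D\in\{1,2\}$ and $\frac D2\le\mu\le4D-1$.

The function $x\mapsto(2x-D)^2/c_0-D/2-x^2/4$ is convex. It is negative at both ends of this interval, because $25/c_0<\frac{11}4$ and $144/c_0<\frac{53}4$. Lemma \ref{area} then gives $q(U)<\mu^2/4$, a contradiction.

\medskip
{\it Case 2: some three tracks cross pairwise.} Let $u_1,u_2,u_3$ bound a minimal track triangle $T$, as in Lemma \ref{core}. By that lemma $D=2$, and every minimal track triangle contains all the defects. Hence so does every track triangle. Since the tracks bounding a track triangle do not end inside it,
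\begin{equation}\label{noterm}
\text{any three pairwise crossing tracks are ordinary.}
\end{equation}
In particular the $u_i$ are ordinary, and a terminal track crosses at most one of them. So each $u_i$ is crossed by exactly two terminal tracks, namely those leaving $T$ through it. These six tracks end on the unbounded face, and any other terminal track stays in $T$. Therefore $b=2t+6$ and $m=t+4$.

Let $w$ be a track, different from the $u_i$, which crosses a terminal track $z$ outside $T$. If $z$ leaves $T$ through $u_i$, the crossing lies on the side of $u_i$ not containing $T$. By \eqref{noterm}, $w$ does not cross $u_i$, so it lies entirely on that side. Hence $w$ is ordinary, and the only terminal tracks it can cross are the two which cross $u_i$.

No ordinary track enters $T$. We conclude that every ordinary track crosses at most two terminal ones, and that terminal tracks cross each other only in $T$. As $T$ contains at most one non-triangular face, Lemma \ref{once} gives
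\[
q\le1+2t+\frac{t^2}3=\frac{(m-1)^2}3-2 .\qedhere
\]
\end{proof}

\subsection{Asymptotic shape of the minimizers}

\begin{theorem}\label{shape}
There is a constant $C$ with the following property. Let $\frac12<\gamma\le\frac1{\sqrt2}$, and let $(X,V)$ minimize $\E^\gamma$ in $\AC_N$. Then a regular hexagon $H$ of area $\frac{\sqrt3}2N$ contains all but at most $CN^{3/4}$ particles. Moreover, each of the three unit rhombuses with sides parallel to sides of $H$ occurs, up to translations, at least $N/3-CN^{3/4}$ times as a face of the bond graph.
\end{theorem}

\begin{proof}
We may assume that $N$ is large, and we let $C$ change from line to line. By Theorem \ref{main}, $F:=\F^\gamma(X,V)=\sqrt{3N}+O(1)$. Since $q_i\le m_i^2/3$ in \eqref{blocks}, we have $F^2/3-CF\le\sum_iq_i\le\frac13F\max_im_i$. Hence one block $\G$ has $m\ge F-C$. It contains all but $O(1)$ particles, and
\begin{equation}\label{near}
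m=\sqrt{3N}+O(1),\qquad q\ge\frac{m^2}3-Cm .
\end{equation}

{\it Step 1: $D$ is bounded.} If $m\le4D$, Lemma \ref{area} gives $q\le0.29\,m^2$, which contradicts \eqref{near}. So $m>4D$. Whenever $m(U)>4D$, the set $U$ is nonempty by \eqref{K}, and the first term in the maximum in \eqref{short} is the largest. We remove tracks one at a time until $m(U)=4D$, and then apply Lemma \ref{area}. Since $49/c_0<\frac13(\frac{15}4)^2$, we obtain
$$
q\le\frac{49D^2}{c_0}+\sum_{\mu=4D+1}^m\frac23\Big(\mu-\frac D4\Big)\le\frac13\Big(m-\frac D4+\frac12\Big)^2 .
$$
Together with \eqref{near}, this gives $D\le C$.

\medskip
{\it Step 2: all but $O(1)$ tracks have one of three slopes.} Consider the graph whose vertices are the tracks and whose edges are the crossings. By Step 1 it has $p=m+O(1)$ vertices and at least $p^2/3-Cp$ edges. Delete, as long as possible, a vertex whose degree is at most half the current order $p'$. The difference between $p'^2/3$ and the number of edges drops by at least $(p'-2)/6$ at each deletion, and it stays nonnegative by Lemma \ref{once}. So there are $O(1)$ deletions.

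In the remaining graph any two vertices have a common neighbor. It is therefore connected, and each of its edges lies in a triangle. After a rotation, all the remaining tracks thus have slope $0$, $\frac\pi3$ or $\frac{2\pi}3$. Let $t_1,t_2,t_3$ be the sizes of these three classes. They still have at least $p^2/3-Cp$ crossings. Hence $t_i=p/3+O(\sqrt p)$, and there are $t_it_j-O(p)=N/3+O(N^{3/4})$ crossings between any two classes. This is the claim on the faces.

\medskip
{\it Step 3: the shape.} Measure lengths in the norm whose unit ball is the convex hull of the sixth roots of unity. By Step 2, $\partial O(\G)$ has length at most $2m+C$, whereas $O(\G)$ has area at least $\frac{\sqrt3}2q$.

The Wulff shapes of this length are the regular hexagons with sides parallel to the three slopes, and the one of length $L$ has area $\frac{\sqrt3}{24}L^2$. We use the quantitative Wulff inequality \cite[Theorem 1.1]{FMP}: if the boundary length of a polygon $O$ is at most $1+\eta$ times that of the Wulff shape $H$ with the same area, then $|O\triangle H|\le C\sqrt\eta\,|O|$ after a translation of $H$. By \eqref{near}, it applies to $O(\G)$ with $\eta=C/m$, and $|O(\G)|=\frac{\sqrt3}2N+O(\sqrt N)$. So $|O(\G)\triangle H|\le CN^{3/4}$ for such a hexagon $H$ of area $\frac{\sqrt3}2N$.

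The open discs of radius $\frac12$ around the interior vertices of $\G$ are disjoint and contained in $O(\G)$. If the center of such a disc is outside $H$, so is half of the disc. Since only $O(\sqrt N)$ particles are not interior vertices of $\G$, the proof is complete.
\end{proof}

\begin{remark}
For $\frac1{\sqrt2}<\gamma<\frac{\sqrt3}2$ there is no unique limit shape. Indeed, the angle $\frac\pi3$ of a diamond can be opened to any value up to $\theta$, with all orientations along its bisector, and by Theorem \ref{main} the result is again a ground state.
\end{remark}

\appendix

\section{Auxiliary lemmas}\label{sec:app}

For triangle-free contact graphs, parts (iii)--(v) of the first lemma are contained in \cite{St}.

\begin{lemma}\label{polygon}
Let $f$ be a face of a hard graph, and let $k:=\Per(f)$.
\begin{itemize}
\item[(i)] The area of $f$ is at least $\frac{\sqrt3}4(k-2)$.
\item[(ii)] Let $k\ge4$. Two consecutive inner angles of $f$ add up to at least $\pi$. If an open half circle contains only one normal, that of the side $[x,y]$, then the angles at $x$ and $y$ add up to $\pi$, and the normals of the two adjacent sides are the endpoints of the half circle.
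\item[(iii)] If $f$ is a defect, a half-open half circle contains at most $\kappa(f)$ normals.
\item[(iv)] If $f$ is a defect, a half-open arc of length $\frac{2\pi}3$ contains at most $\frac12(\kappa(f)+\delta(f))$ normals. For $k\ge5$ this number is $k-3$.
\item[(v)] If $k=5$, then $f$ is convex.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Oler's inequality \cite{Ol} states the following. If a closed simple polygon of area $A$ and perimeter $L$ contains $n$ points at mutual distance at least $1$, among them all its vertices, then $n\le\frac2{\sqrt3}A+\frac L2+1$. Take $n=L=k$.

(ii) If three consecutive sides form the inner angles $\alpha$ and $\beta$, the squared distance between the ends of this path is
$$
|1-e^{i\alpha}-e^{-i\beta}|^2=1-8\cos\tfrac{\alpha+\beta}2\,\sin\tfrac\alpha2\,\sin\tfrac\beta2 .
$$
Hence $\alpha+\beta\ge\pi$. In the second claim, a linear function increases along $[x,y]$ and is nonincreasing along the rest of $\partial f$. So $f$ lies between the level lines through $x$ and $y$. Therefore the angles at $x$ and $y$ add up to at most $\pi$, and equality forces the adjacent sides to lie on these lines.

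(iii) The case $k=3$ is clear. For $k\ge5$, the complementary half-open half circle contains at least two normals, by (ii).

(iv) The case $k=3$ is clear. If $k\ge6$ and $k-2$ normals lie in such an arc, their sum has length greater than $\frac{k-2}2\ge2$, and the other two cannot cancel it.

Let $k=5$. Up to an isometry, three normals in the arc are $e^{-i\alpha},e^{i\beta},e^{i\alpha}$, with $0\le\beta\le\alpha<\frac\pi3$. If $-n_1,-n_2$ are the other two, then $n_1+n_2=2\cos\alpha+e^{i\beta}$. Since $2\cos\alpha>1$, this vector has argument in $[0,\frac\beta2]$ and length greater than $2\cos\frac\beta2$. Thus $\beta>0$, and $n_1,n_2$ have arguments in $(-\frac\beta2,\beta)$. The half circle $[\beta,\beta+\pi)$ then contains four normals, contradicting (iii).

(v) Seen from a vertex, each of the three sides not containing it subtends an angle at most $\frac\pi3$. So each inner angle is at most $\pi$.
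\end{proof}

\begin{lemma}\label{pentagon}
Let $\theta<\frac\pi2$, and let $f$ be a pentagonal face of a block.
\begin{itemize}
\item[(i)] At most four of the tracks issuing from $f$ are nontrivial.
\item[(ii)] No two of them cross.
\item[(iii)] No track crosses two of them.
\end{itemize}
\end{lemma}

\begin{proof}
Direct the sides counterclockwise. By Lemma \ref{polygon}, the exterior angles of $f$ lie in $[0,\frac{2\pi}3]$, and the sum of two consecutive ones lies in $[\frac{2\pi}3,\pi]$.

(i) Since $5$ is odd, it suffices to show that two consecutive sides $e,e'$ cannot belong to nontrivial tracks of the same sign. By reflection we may suppose that both signs are negative. Let $\tau$ and $\tau'$ be the exterior angles at the tail and at the head of $e$, the latter being the tail of $e'$.

At both vertices, normalize the lift of $e$ to be $0$. The rhombus on $e$ provides a lift which is at most $-\frac\pi3$, so all lifts there lie in $(-\frac\pi2,\frac\pi6)$. At the tail this gives $\tau<\frac\pi2$. At the head, the lift of $e'$ is $\tau'$ or $\tau'-\pi$. The second value is impossible, because the rhombus on $e'$ would then provide a lift which is at most $-\frac{2\pi}3$. So $\tau'<\frac\pi6$ and $\tau+\tau'<\frac{2\pi}3$, a contradiction.

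In the rest of the proof, $e,e'$ are two sides, with midpoints $A,A'$ and normals $n,n'$.

(ii) Suppose that their spines meet at $P$. Then $n$ and $n'$ make an angle at least $\frac\pi3$, so the function $\langle\,\cdot\,,n-n'\rangle$ is nonnegative at $P-A$ and at $A'-P$. By convexity it is positive at $A-A'$. But these three vectors add up to zero.

(iii) Suppose that a track $w$ crosses the two spines at $P$ and $P'$. Both tracks have sign $-\sigma(w)$, so $e$ and $e'$ are not consecutive, by the proof of (i). We may assume that $e',g,e$ are consecutive sides, equal as vectors to $e^{-i\phi'},1,e^{i\phi}$, where $\phi',\phi$ are exterior angles. By \eqref{sign}, the slopes of $e$ and $e'$ differ by less than $\frac\pi6$. Hence $\frac{5\pi}6<\phi+\phi'\le\pi$ and $|\phi-\phi'|<\frac\pi2$.

Set $\zeta:=e^{i(\phi-\phi')/2}$. The vectors $n$ and $-n'$ make angles less than $\frac\pi{12}$ with $\zeta$. Thus each of
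$$
P-A,\qquad A-A'=1+\zeta\cos\tfrac{\phi+\phi'}2,\qquad A'-P'
$$
makes an angle less than $\frac\pi4$ with $\zeta$, and so does their sum $P-P'$.

On the other hand, $P-P'$ is a positive combination of steps of $w$. By \eqref{sign}, its slope is at distance less than $\frac\pi6$ from that of $e$. The latter is at distance more than $\frac{5\pi}{12}$ from the slope of $\zeta$, a contradiction.
\end{proof}

\begin{lemma}\label{core}
Let $\theta<\frac{2\pi}3$, and let $\G'$ be the graph of Subsection \ref{sub:few}. The spines of three pairwise crossing tracks bound a Jordan domain $T$, called a \emph{track triangle}, and none of the three ends in $T$. If $T$ is minimal with respect to inclusion, then:
\begin{itemize}
\item[(i)] every track entering $T$ ends on a defect before leaving $T$;
\item[(ii)] the sum of $\delta(f)$ over the defects in $T$ is $2$, and exactly two tracks enter $T$ through each side;
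\item[(iii)] $T$ contains at most one non-triangular face.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Step 1: geometry of a track triangle.} By Lemma \ref{once}, the arcs of the spines between the three crossings form a Jordan curve. Traverse it counterclockwise, along $u_1,u_2,u_3$ in this order, with headings $n_1,n_2,n_3$. Since the slopes are $\frac\pi3$ apart, either one heading is at $\frac\pi3$ from both the others, or all mutual angles are $\frac{2\pi}3$. In the first case every step has nonnegative component along the middle heading, and some have positive component, so the curve cannot close.

In the second case $n_{i+1}=e^{\pm2\pi i/3}n_i$, with the same sign at the three corners. The step of $u_i$ at its crossing with $u_j$ is orthogonal to $n_j$. So the curve turns by $\pm\frac\pi3$ at each corner, and by a total of $\pm\frac\pi3$ along each side. As the total turning is $2\pi$, the sign is positive and the corners are convex. The three spines therefore continue outside $T$, and they cannot return, by Lemma \ref{once}.

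After a rotation, the edges of $u_1,u_2,u_3$, directed out of $T$, are the unit vectors $a_1,a_2,a_3$ with arguments $0,\frac{2\pi}3,\frac{4\pi}3$. Let $k_i\ge0$ be the number of rhombuses of $u_i$ strictly between the two corner rhombuses, and set $k:=k_1+k_2+k_3$. The inner sides of these rhombuses form a closed walk of length $k$, the \emph{rim}. On its three parts the edges have arguments in
\begin{equation}\label{rim}
\big[\tfrac\pi3,\tfrac{2\pi}3\big],\qquad\big[\pi,\tfrac{4\pi}3\big],\qquad\big[\tfrac{5\pi}3,2\pi\big],
\end{equation}
respectively. An edge equal to $a_i$, shared by two rhombuses, leaves every vertex of the $i$-th part, endpoints included. The signed area enclosed by the rim is the total area of the faces contained in $T$.

\medskip
{\it Step 2: the rim is short.} Let $T$ be minimal. A track entering $T$ through $u_i$ and leaving it through $u_j$ would bound with them a smaller track triangle. This proves (i).

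Let $D_0\le2$ be the sum of $\delta(f)$ over the defects in $T$, and let $J_0$ be the number of tracks whose spines are contained in $T$. By (i), the defects in $T$ have $k+2J_0$ sides in total. The tracks issuing from them and leaving $T$ through $u_i$ or $u_j$ have headings within $\frac\pi6$ of $a_i$ or $a_j$, hence in one closed half circle. Each of the $J_0$ inner tracks also gives at least one normal in this half circle. By assumption (b) of Lemma \ref{pair}, which holds in $\G'$,
$$
k_i+k_j+J_0\le\tfrac12(k+2J_0+D_0)\qquad\text{for }i\ne j .
$$
Thus $k_l\ge\frac12(k-D_0)$ for each $l$, and $k\le3D_0$. Moreover $k\equiv D_0\pmod2$, and $k\ge3$ if $D_0>0$, since the rim then encloses a positive area. Up to a cyclic relabeling, $(k_1,k_2,k_3)$ is one of
$$
(0,0,0),\qquad(1,1,1),\qquad(2,1,1),\qquad(2,2,2),
$$
and $D_0=2$ in the last two cases.

\medskip
{\it Step 3: use of the visual cone.} Call a set of edges at a vertex \emph{forbidden} if their slopes divide $\R/\pi\Z$ into arcs of length at most $\frac\pi3$. For example, three edges with the slopes of $a_1,a_2,a_3$ are forbidden. By Lemma \ref{cone}, every forbidden set contains a virtual edge. Recall that there are at most two virtual edges. If $\G'$ has a triangular face, then only pentagons were cut. In that case each virtual edge separates a triangle from a rhombus, and each triangular face has exactly one virtual side.

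In the case $(0,0,0)$, the corner rhombuses surround a vertex $o$. Each of the three vertices $o+a_i$ carries a forbidden triple. These triples are disjoint, which is impossible.

In the case $(1,1,1)$, the rim bounds a triangular face. We may assume that the vertex opposite its virtual side lies between the first two parts of the rim. By \eqref{rim}, four non-virtual edges at this vertex have slopes $0,\ \phi-\frac\pi3,\ \phi,\ \frac{2\pi}3$, with $\phi\in[\frac\pi3,\frac{2\pi}3]$. They form a forbidden set, a contradiction.

In the case $(2,1,1)$, we compare vertical and then horizontal components in \eqref{rim}. The rim can close only if its first part has arguments $\frac\pi3$ and $\frac{2\pi}3$, and its other parts have arguments $\frac{4\pi}3$ and $\frac{5\pi}3$. As it encloses a defect, the rim bounds a rhombus which is cut into two triangles by its horizontal diagonal. This diagonal and the edges $a_2,a_3$ at the vertex between the last two parts form a forbidden triple. None of them is virtual, a contradiction.

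Only $(2,2,2)$ remains, which proves (ii). Suppose that $T$ contains two non-triangular faces. By Lemma \ref{polygon}(i), the rim encloses an area at least $\frac{\sqrt3}2(2+\frac{D_0}2)=\frac{3\sqrt3}2$. By the equality case of the isoperimetric inequality for closed polygons with six sides, it is a regular hexagon. The two edges of each part then have the two extreme arguments allowed by \eqref{rim}. Together with the edge $a_i$ at their common vertex, they form a forbidden triple. These three triples are disjoint, which is again impossible. This proves (iii).
\end{proof}

\end{document}
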